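\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A Barrier Proof of the Backward Harnack Inequality for the Heat Equation in Sub-Riemannian Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Munive's backward Harnack inequality for the heat equation of a H\"ormander system in an $NTA$ cylinder. It consists of a Harnack chain and the maximum principle, applied with an explicit barrier. No Carleson estimate, boundary H\"older estimate, caloric measure or Gaussian bound is needed. The same barrier yields the local and global comparison theorems.

\medskip
\noindent\textbf{Keywords} Backward Harnack inequality $\cdot$ Comparison theorem $\cdot$ Barriers

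\noindent\textbf{Mathematics Subject Classification} 35K10 $\cdot$ 35B50 $\cdot$ 31B25
\end{abstract}

\section{Introduction}

The parabolic Harnack inequality bounds a non-negative solution by its values at later times. If the solution vanishes on the lateral boundary of a bounded cylinder, the order of the times can be reversed, uniformly up to the boundary. Fabes, Garofalo and Salsa \cite{FGS} proved this in Lipschitz cylinders for time-independent coefficients, and Fabes and Safonov \cite{FS} found a proof that allows time dependence. Munive \cite{Mu} carried the second proof over to the operator
\[
L=\cL-\partial_t,\qquad \cL=-\sum_{i=1}^m X_i^*X_i ,
\]
where $X=\{X_1,\dots,X_m\}$ is a system of smooth vector fields on $\R^n$ with $\operatorname{rank}\operatorname{Lie}[X_1,\dots,X_m]=n$ at every point. The base $\Omega$ of his cylinder is a bounded $NTA$ domain for the Carnot--Carath\'eodory distance, as in Capogna and Garofalo \cite{CG}. Non-divergence operators were treated afterwards in \cite{FGGMN}. Our aim is a simpler proof of Munive's backward Harnack inequality (BHI), which is Theorem~\ref{BHI} below.

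The proof in \cite{Mu} passes from a lower bound for caloric measure to boundary H\"older decay, then to the Carleson estimate, and then to an elliptic-type Harnack inequality. It ends with the selection of a good scale and a Gaussian tail estimate. Since $L$ does not depend on time, one can instead compare a solution with its time translates, an idea that we take from \cite{FGS}. The difficulty then lies in the comparison theorem. The shortest earlier proof of such a theorem known to us is the Euclidean one of De Silva and Savin \cite{DS}; see Hara \cite{Ha2} for a recent elliptic version in metric spaces. It needs a Carleson estimate, a decay estimate obtained by repeated use of the weak Harnack inequality, and an induction over scales. The related box argument for intrinsic ultracontractivity \cite{Ai} is also an induction over boundary layers. We replace all these steps by a computation at one maximum point.

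Section~2 contains the definitions and the interior Harnack inequality, which is the only estimate quoted in the proof of the BHI. Let $\delta$ denote the distance to $\partial\Omega$. In Section~3 we prove the usual chain estimate, which after normalization gives $U\le\delta^{-\gamma}$ and $V\ge\delta^{\gamma}$ for two positive solutions. We also write down a bounded function $h\ge1$ with $-\cL h\ge1/\delta$.

In Section~4 we show that, if $U$ vanishes on the lateral boundary, these bounds force
\[
U\le KtV+\Bigl(\frac{\tau-t}{t}\Bigr)^{\gamma+1}h,\qquad 0<t\le\tau .
\]
The last term is infinite at $t=0$, so no estimate of $\sup U$ is required. It is zero at $t=\tau$, where a comparison of $U$ with $V$ remains. This barrier is the new ingredient, and the BHI follows from it in a few lines.

Section~5, which is not needed for the BHI, derives the local and global comparison theorems. We do not revisit the passage in \cite{Mu} from the BHI to the doubling property of caloric measure. Unlike the method of \cite{FS}, our proof of the BHI does not extend to time-dependent coefficients.

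\section{Preliminaries}

As in \cite{Mu}, the vector fields are bounded on $\R^n$. Let $d$ be their Carnot--Carath\'eodory distance and $B_d(x,r)$ its open balls. This is a length metric that induces the Euclidean topology. Throughout, $\Omega$ is a bounded domain and $\delta(x)=d(x,\partial\Omega)$. A ball $B\subset\Omega$ of radius $r$ is \emph{non-tangential} if $r/M<d(B,\partial\Omega)<Mr$. A \emph{Harnack chain} from $x$ to $y$ is a finite sequence of such balls, each meeting the next, with $x$ in the first and $y$ in the last.

\begin{definition}
The domain $\Omega$ is $NTA$ with parameters $(M,r_0)$ if the following hold.
\begin{enumerate}
\item For $Q\in\partial\Omega$ and $0<r\le r_0$ there is $A_r(Q)\in\Omega$ with $d(A_r(Q),Q)\le r$ and $\delta(A_r(Q))>r/M$.
\item A point with the same two properties exists in $\R^n\setminus\Omega$.
\item Points $x,y\in\Omega$ with $\delta(x),\delta(y)>\epsilon$ and $d(x,y)<2^k\epsilon$, $k\ge1$, are joined by a Harnack chain of at most $Mk$ balls.
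\end{enumerate}
\end{definition}

The definition in \cite{Mu} also bounds the diameters of the balls from below, which we do not use. For $0<T\le\infty$ we write $D_T=\Omega\times(0,T)$ and $S_T=\partial\Omega\times(0,T)$, and we put
\[
\overline A_r(Q,s)=(A_r(Q),s+2r^2),\qquad \underline A_r(Q,s)=(A_r(Q),s-2r^2).
\]
We set $\ell=\max\{r_0,\operatorname{diam}\Omega\}$ and fix a point $x_0=A_{r_0}(Q_0)$, with $Q_0\in\partial\Omega$ arbitrary.

Since $\cL=\sum_i\bigl(X_i^2+(\operatorname{div}X_i)X_i\bigr)$, constants solve $Lu=0$. Moreover $Lw\le0$ at any point where a $C^2$ function $w$ attains its maximum over $\Omega\times(t_1,t_2]$. Applied to $w-\epsilon t$, this gives the weak maximum principle. By H\"ormander's theorem \cite{Ho}, distributional solutions of $Lu=0$ are smooth.

Let $P_t$ be the semigroup on $L^2(\R^n)$ generated by the Friedrichs extension of $\cL$. It is the semigroup of a Dirichlet form, so $0\le f\le1$ implies $0\le P_tf\le1$; see \cite{FOT}.

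The interior Harnack inequality \cite{KS,SC} will be used in the following standard form.

\begin{theorem}\label{Har}
For every $\Lambda\ge1$ there is $C=C(X,\Lambda)$ with this property. Let $0<R\le\Lambda$, $d(x,y)\le R$ and $R^2/\Lambda\le t'-t\le\Lambda R^2$. If $u\ge0$ solves $Lu=0$ in an open set containing $B_d(x,2R)\times(t-R^2/\Lambda,t']$, then
\[
u(x,t)\le Cu(y,t').
\]
\end{theorem}

Here $x$ ranges over a fixed bounded neighborhood of $\overline\Omega$, and dependence on $X$ refers to the structure constants of the system near that set. In Sections~3 and~4 constants depend only on $X$, $M$, $r_0$, $\ell$ and a time parameter $\tau$. We write $a\approx b$ when $a/b$ lies between two such positive constants.

\section{Two estimates in $NTA$ domains}

The first lemma is the classical Harnack chain estimate. It involves no boundary condition.

\begin{lemma}\label{chain}
Given $\tau>0$, there are constants $C,\gamma\ge1$ such that every non-negative solution of $Lu=0$ in $D_T$ satisfies
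\[
u(x,t)\le C\delta(x)^{-\gamma}u(x_0,t'),\qquad u(x_0,t)\le C\delta(x)^{-\gamma}u(x,t')
\]
whenever $x\in\Omega$, $\tau\le t<t'<T$ and $\tau\le t'-t\le3\tau$.
\end{lemma}

\begin{proof}
Put $\rho_j=2^{-j}r_0$, let $J\ge0$ be the least integer with $\rho_{J+1}\le\delta(x)$, and let $P\in\partial\Omega$ be nearest to $x$. Set $x_j=A_{\rho_j}(P)$ for $1\le j\le J$, and $x_{J+1}=x$. For $0\le j\le J$,
\[
\delta(x_j)\approx\delta(x_{j+1})\approx\rho_j,\qquad d(x_j,x_{j+1})\le C\rho_j ,
\]
so a Harnack chain of boundedly many balls joins $x_j$ to $x_{j+1}$. On a non-tangential ball of radius $r$ we have $r/M<\delta<(M+2)r$, hence all radii in this chain are $\approx\rho_j$. Passing through the centers, we obtain a curve from $x_j$ to $x_{j+1}$ of length at most $C_0\rho_j$ on which $\delta\ge\rho_j/C_0$.

Allot the time $4^{-j}\tau$ to the $j$-th curve for $1\le j\le J$, and allot the rest of $t'-t$, which is at least $2\tau/3$, to the curve $j=0$. Thus the $j$-th curve receives a time $\approx\rho_j^2$. Cut the curve and its time into $q$ equal parts, where the constant $q$ is so large that $R=C_0\rho_j/q$ satisfies $2R\le\rho_j/C_0$ and $R^2\le\tau$. Theorem~\ref{Har} applies to each part. Hence, if the curve is traversed in either direction in its allotted time within $[t,t']$, the initial value of $u$ is at most $C_1$ times the final one, with $C_1\ge2$ independent of $j$ and $x$.

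Traversing all the curves, from $x$ to $x_0$ or from $x_0$ to $x$, gives both inequalities with the factor $C_1^{J+1}$. Since $2^J\le\ell/\delta(x)$, we may take $\gamma=\log_2C_1$.
\end{proof}

The function in the second lemma is a relative of Ancona's strong barriers \cite{An}, see also \cite{Ha1}. Here it is given by a formula. The device of continuing a solution by a constant to earlier times, and then applying the Harnack inequality, is borrowed from \cite{Mu}, where it is adapted from Safonov and Yuan \cite{SY}.

\begin{lemma}\label{barrier}
There are a constant $H$ and a function $h\in C^\infty(\Omega)$ such that
\[
1\le h\le H,\qquad -\cL h\ge1/\delta\qquad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
Let $g(\cdot,t)=1-P_t\chi_\Omega$ for $t>0$, and $g(\cdot,t)=1-\chi_\Omega$ for $t\le0$. Then $0\le g\le1$, and $Lg=0$ in $\R^n\times(0,\infty)$. Also $Lg=0$ in the sense of distributions in $(\R^n\setminus\partial\Omega)\times\R$: there the equation holds on both sides of $t=0$, and $g$ has no jump because $P_t\chi_\Omega\to\chi_\Omega$ in $L^2$. So $g$ is smooth on both open sets. We claim that
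\begin{equation}\label{g}
g(x,\rho^2)\ge c>0\qquad\text{for }x\in\Omega,\quad \delta(x)\le\rho\le2\ell .
\end{equation}
Put $\rho'=\min\{\rho,r_0\}\approx\rho$. Condition 2, at a boundary point nearest to $x$, gives $y\notin\Omega$ with $\delta(y)>\rho'/M$ and $d(x,y)\le2\rho$. Theorem~\ref{Har}, used first in $B_d(y,\rho'/M)\times\R$ and then in $\R^n\times(0,\infty)$, yields
\[
1=g(y,0)\le Cg(y,\rho^2/2)\le C^2g(x,\rho^2),
\]
which is \eqref{g}. Now define
\[
G(x)=\int_0^{4\ell^2}t^{-1/2}g(x,t)\,dt,\qquad x\in\Omega ,
\]
so that $0\le G\le4\ell$. In $\Omega\times\R$ the function $g$ is smooth and vanishes for $t\le0$. We may therefore differentiate under the integral, use $\cL g=\partial_tg$, and integrate by parts:
\[
\cL G(x)=\frac{g(x,4\ell^2)}{2\ell}+\frac12\int_0^{4\ell^2}t^{-3/2}g(x,t)\,dt
\ge\frac c2\int_{\delta(x)^2}^{4\delta(x)^2}t^{-3/2}\,dt=\frac{c}{2\delta(x)} .
\]
Take $h=1+2(4\ell-G)/c$.
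\end{proof}

\section{Backward Harnack Inequality}

We first compare two solutions with a time lag. As in \cite{DS}, only one of them has to vanish on the boundary.

\begin{theorem}\label{comp}
Let $\tau>0$ and $T>4\tau$. Let $u,v$ be non-negative solutions in $D_T$, and let $u$ vanish continuously on $S_T$. Then, with $C=C(X,M,r_0,\ell,\tau)$,
\[
v(x_0,\tau)\,u(x,t)\le C\,u(x_0,4\tau)\,v(x,t)\qquad\text{for }x\in\Omega,\quad 3\tau\le t<T .
\]
\end{theorem}

\begin{proof}
We may assume $v(x_0,\tau)>0$. Fix $\alpha>u(x_0,4\tau)$ and, with $C$ from Lemma~\ref{chain}, put
\[
U(x,t)=\frac{u(x,t+2\tau)}{C\alpha},\qquad V(x,t)=\frac{C\,v(x,t+2\tau)}{v(x_0,\tau)} .
\]
That lemma gives $U\le\delta^{-\gamma}$ and $V\ge\delta^\gamma$ in $\Omega\times[0,\tau]$. Let $z(t)=(\tau-t)/t$, so that $z'=-(1+z)^2/\tau$. For $K>0$ consider
\[
w=U-KtV-z^{\gamma+1}h\qquad\text{in }\Omega\times(0,\tau].
\]
We show that $w\le0$ if $K$ is a sufficiently large constant.

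Suppose that $w$ is positive somewhere. We have $w\le U-z^{\gamma+1}$, where $U$ is continuous on $\overline\Omega\times[0,\tau]$ and zero on the lateral boundary, and $z\to\infty$ as $t\to0$. Hence $w$ attains a positive maximum in $\Omega\times(0,\tau]$. At that point $z^{\gamma+1}\le U\le\delta^{-\gamma}$, and
\[
0\ge Lw=KV-z^{\gamma+1}\cL h-\frac{\gamma+1}{\tau}\,z^\gamma(1+z)^2h .
\]
With $b=(\gamma+1)H/\tau$, Lemma~\ref{barrier} turns this into
\begin{equation}\label{key}
K\delta^\gamma+\frac{z^{\gamma+1}}{\delta}\le b\,z^\gamma(1+z)^2 .
\end{equation}
In particular $z>0$. The second term of \eqref{key} gives $z/\delta\le b(1+z)^2$. Therefore
\[
z^{2\gamma+1}\le(z/\delta)^\gamma\le b^\gamma(1+z)^{2\gamma},
\]
which forces $z\le z_0:=\max\{1,(4b)^\gamma\}$. The first term of \eqref{key} now gives
\[
K\le b\,(z/\delta)^\gamma(1+z)^2\le\bigl(b(1+z_0)^2\bigr)^{\gamma+1}.
\]
Fix $K$ larger than the right-hand side. Then $w\le0$.

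At $t=\tau$ this says $U\le K\tau V$. Since $U$ vanishes on the lateral boundary and $V\ge0$, the weak maximum principle extends this inequality to all later times. It remains to let $\alpha$ decrease to $u(x_0,4\tau)$.
\end{proof}

We can now prove the BHI. The statement in \cite[Section 4]{Mu} is \eqref{munive}.

\begin{theorem}\label{BHI}
Let $\Omega$ be a bounded $NTA$ domain with parameters $(M,r_0)$, and let $\delta_0>0$. There is $N=N(X,M,r_0,\operatorname{diam}\Omega,\delta_0)$ such that every non-negative solution of $Lu=0$ in $D_T$, $T\le\infty$, that vanishes continuously on $S_T$ satisfies
\begin{equation}\label{back}
u(x,t')\le Nu(x,t)\qquad\text{for }x\in\Omega,\quad \delta_0^2/2\le t\le t'<T .
\end{equation}
In particular, if $T=\infty$, $Q\in\partial\Omega$, $s\ge\delta_0^2$ and $0<r<\frac12\min\{r_0,\delta_0\}$, then
\begin{equation}\label{munive}
u\bigl(\overline A_r(Q,s)\bigr)\le Nu\bigl(\underline A_r(Q,s)\bigr).
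\end{equation}
\end{theorem}

\begin{proof}
Let $\tau=\delta_0^2/14$, so that $7\tau\le t<T$, and put $\mu=u(x_0,4\tau)$. Theorem~\ref{comp} with $v\equiv1$ gives
\begin{equation}\label{sup}
u\le C\mu\qquad\text{in }\Omega\times[3\tau,T).
\end{equation}
If $\mu=0$ we are done. Otherwise let $\sigma=t'-t$. The functions $u(\cdot,\cdot+3\tau+\sigma)$ and $u(\cdot,\cdot+3\tau)$ are solutions in a cylinder of height $T-3\tau-\sigma>t-3\tau\ge4\tau$. Apply Theorem~\ref{comp} to this pair at the point $(x,t-3\tau)$, and then use \eqref{sup}:
\[
\mu\,u(x,t')\le C\,u(x_0,7\tau+\sigma)\,u(x,t)\le C^2\mu\,u(x,t).
\]
This proves \eqref{back}. For \eqref{munive} take $x=A_r(Q)$, $t=s-2r^2>\delta_0^2/2$ and $t'=s+2r^2$.
\end{proof}

\section{Local and Global Comparison Theorems}

To localize the barrier we replace $t/\tau$ by a cut-off function. By Nagel and Stein \cite{NS} there are $a,C\ge1$, depending on $X$ and $r_0$, such that for $Q\in\partial\Omega$ and $0<r\le r_0$ some $\eta\in C_0^\infty(B_d(Q,r))$ satisfies
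\[
0\le\eta\le1,\qquad \eta=1\text{ on }B_d(Q,r/a),\qquad r|X_i\eta|+r^2|X_iX_j\eta|\le C .
\]
The next result is the local comparison theorem of \cite{Mu}, up to the proportions of the boxes and the placing of the reference points.

\begin{theorem}
There are $a,C\ge1$, depending only on $X,M,r_0$, with this property. Let $Q\in\partial\Omega$ and $0<r\le r_0$. Let $u,v$ be non-negative solutions in $(\Omega\cap B_d(Q,ar))\times(s-3r^2,s+3r^2)$, and let $u$ vanish continuously on $(\partial\Omega\cap B_d(Q,r))\times(s-r^2,s+r^2)$. Then
\[
v\bigl(\underline A_r(Q,s)\bigr)\,u(x,t)\le C\,u\bigl(\overline A_r(Q,s)\bigr)\,v(x,t)
\]
for $x\in\Omega\cap B_d(Q,r/a)$ and $|t-s|\le r^2/2$.
\end{theorem}

\begin{proof}
Put $\xi=\delta/r$ and $W=(\Omega\cap B_d(Q,r))\times(s-r^2,s+r^2)$. For $x\in\Omega\cap B_d(Q,r)$, run the proof of Lemma~\ref{chain} with $A_r(Q)$, $r$, $r^2$ in place of $x_0$, $r_0$, $\tau$. All the points $x_j$ lie in $B_d(Q,3r)$ and $2^J\le1/\xi(x)$. So the constants depend only on $X,M,r_0$, and all the balls used lie in $B_d(Q,ar)$ once $a$ is enlarged. Normalizing as in Theorem~\ref{comp}, now by $u(\overline A_r(Q,s))$ and $v(\underline A_r(Q,s))$ and without a time shift, we obtain multiples $U,V$ of $u,v$ with
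\[
U\le\xi^{-\gamma},\qquad V\ge\xi^\gamma\qquad\text{in }W .
\]

For $\rho\le2r_0$ the constant in \eqref{g} does not depend on $\ell$. The computation in Lemma~\ref{barrier} shows that $G=r^{-1}\int_0^{4r^2}t^{-1/2}g(\cdot,t)\,dt$ satisfies $0\le G\le4$ and $\cL G\ge c/(2r^2\xi)$ in $\Omega\cap B_d(Q,r)$. Hence $h=1+e^4-e^G$ satisfies there
\[
1\le h\le e^4,\qquad -\cL h=e^G\bigl(\cL G+|XG|^2\bigr)\ge c'\bigl(r^{-2}\xi^{-1}+|Xh|^2\bigr).
\]

Let $\varphi(x,t)=\eta(x)\psi((t-s)/r^2)$, where $\psi\in C_0^\infty(-1,1)$ is fixed, $0\le\psi\le1$, and $\psi=1$ on $[-\frac12,\frac12]$. On $\{\varphi>0\}$ put $z=1/\varphi-1$. Then $r|Xz|\le C(1+z)^2$ and $r^2|Lz|\le C(1+z)^3$. With $k=2\gamma+2$, Young's inequality lets the term $|Xh|^2$ absorb the cross term in
\[
L(z^kh)=z^k\cL h+2kz^{k-1}Xz\cdot Xh+hL(z^k)\le r^{-2}\bigl(Cz^{2\gamma}(1+z)^4-c'z^k/\xi\bigr).
\]

Consider $w=U-Kr^{-2}(t-s+r^2)V-z^kh$ in $W\cap\{\varphi>0\}$, with $K>0$. If $w$ is positive somewhere, it has a positive interior maximum, because $U$ vanishes on the lateral boundary and $z\to\infty$ as $\varphi\to0$. At that point
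\[
z^k\le\xi^{-\gamma},\qquad K\xi^\gamma+c'z^k/\xi\le Cz^{2\gamma}(1+z)^4 .
\]
Thus $z>0$ and $z^2/\xi\le C(1+z)^4$. It follows that $z^{4\gamma+2}\le(z^2/\xi)^\gamma\le C(1+z)^{4\gamma}$, so $z\le C$, and finally $K\le C(z^2/\xi)^\gamma(1+z)^4\le C$. For a larger constant $K$ we therefore have $w\le0$. Where $\varphi=1$ this gives $U\le2KV$.
\end{proof}

The global comparison theorem of \cite{Mu} holds with a constant independent of $T$.

\begin{theorem}
Let $t_0>0$, and let $u,v$ be non-negative solutions in $D_T$ that vanish continuously on $S_T$. Then, with $C=C(X,M,r_0,\operatorname{diam}\Omega,t_0)$,
\[
v(y,t')\,u(x,t)\le C\,u(y,t')\,v(x,t)\qquad\text{for }x,y\in\Omega,\quad t,t'\in[t_0,T).
\]
\end{theorem}

\begin{proof}
Let $\tau=t_0/4$, $\mu=u(x_0,4\tau)$ and $\nu=v(x_0,4\tau)$. If $\mu\nu=0$, then as in \eqref{sup} one of the solutions vanishes from time $3\tau$ on, and there is nothing to prove. Otherwise \eqref{back}, with $\delta_0^2=2\tau$, gives $\mu\le Nu(x_0,\tau)$ and $\nu\le Nv(x_0,\tau)$. Theorem~\ref{comp} then yields $\nu u(x,t)\le C\mu v(x,t)$ and $\mu v(y,t')\le C\nu u(y,t')$. Multiply these inequalities and divide by $\mu\nu$.
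\end{proof}

\end{document}
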